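\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\CP}{\mathbb CP}
\newcommand{\HP}{\mathbb HP}
\newcommand{\de}{\mathrm d}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\numberwithin{equation}{section}

\begin{document}
\title[Ancient solutions and graphs of Hopf fibrations]{Ancient solutions of Ricci flow on spheres and the graphs of the Hopf fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakas, Kong and Ni found five type-I ancient solutions of Ricci flow on $\Sph^{15}$. We give a short proof of their theorem which treats the five solutions together. The metrics involved are induced on the graph of a Hopf map. One Gauss equation for this graph gives their Ricci tensor, the curvature bound behind the type-I property, and the positivity of their curvature. The flows are the five nonconstant trajectories in $(0,1)$ of a scalar autonomous equation, written for each of the three Hopf fibrations. The same argument gives the general existence theorems for Riemannian submersions and principal bundles.
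\end{abstract}

\maketitle

\section{Introduction}

Blowing up a finite time singularity of Ricci flow produces an ancient solution. In the backward time $\tau=t_0-t$, this is a family of metrics $G(\tau)$, $0<\tau<\infty$, with
\begin{equation}\label{rf}
\frac{\partial G}{\partial\tau}=2\Ric(G).
\end{equation}
An Einstein metric of positive scalar curvature gives a trivial example. On $\Sph^{15}$ one can use the round metric, Jensen's metric \cite{J}, or the metric of Bourguignon and Karcher \cite{BK}. The last two come from shrinking the fibers of the quaternionic and the octonionic Hopf fibration. Spheres also carry Perelman's rotationally symmetric solution, which is of type-II. By letting the size of the Hopf fibers depend on time, Bakas, Kong and Ni obtained the following further examples \cite[Theorem 1.1]{BKN}.

\begin{theorem}[Bakas--Kong--Ni]\label{main}
The sphere $\Sph^{15}$ carries five non-Einstein type-I ancient solutions, distinct up to isometry, scaling and translation of time, with these properties.

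The first is collapsed and has positive curvature operator. After rescaling, it tends to the round metric as $\tau\to0$.

The second and the third are non-collapsed and have positive sectional curvature. After rescaling, both tend to the round metric as $\tau\to0$, and as $\tau\to\infty$ they tend to the Jensen and the Bourguignon--Karcher metric respectively.

The fourth and the fifth, after rescaling, also tend to the Jensen and the Bourguignon--Karcher metric as $\tau\to\infty$. As $\tau\to0$ they collapse the fibers of $\Sph^3\to\Sph^{15}\to\HP^3$ and $\Sph^7\to\Sph^{15}\to\Sph^8$ respectively, and converge to the base.
\end{theorem}

The rescaled limits are smooth limits. A solution is of {\it type-I} if $|\Rm|\le C/\tau$ for all $\tau>0$. A solution in dimension $n$ is {\it non-collapsed} if there is $\kappa>0$ such that, at every time, each ball of radius $r$ on which $|\Rm|\le r^{-2}$ has volume at least $\kappa r^n$. Otherwise it is {\it collapsed}.

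The proof in \cite{BKN} computes the components of the curvature tensor and then studies planar ODE systems, case by case, through first integrals. For the first solution it also diagonalizes the curvature operator. Buzano \cite{Bu} extended the ODE analysis to homogeneous spaces with two isotropy summands, Lu and Wang \cite{LW1,LW2} treated more general bundles, and Sbiti \cite{Sb} classified the homogeneous ancient solutions on spheres. For homogeneous solutions the type-I bound also follows from a general theorem of B\"ohm, Lafuente and Simon \cite{BLS}. Positive sectional curvature along the second and the third solution is a separate matter. It is contained in the pinching computations of Vol'per \cite{Vo1,Vo2} and of Verdiani and Ziller \cite{VZ}. The latter work in bases of $\mathfrak{sp}(n)$ and $\mathfrak{spin}(9)$ and find the critical points of the sectional curvature.

Our proof has three steps. In Section 2 we observe that {\it shrinking the fibers of a Riemannian submersion gives the metric induced on its graph}, so that one Gauss equation replaces the lists of curvature components. In Section 3 we take the logarithm of the scale of the base as the independent variable and define $\tau$ afterwards by an integral. The lifespan and the limits of all the solutions are then read off from the sign of a quadratic polynomial, with no first integral and no continuation argument for a planar system. In Section 4 we complete one square in the Gauss equation and obtain both positivity statements. This finishes the proof. Apart from textbook facts, it uses only the identities of O'Neill recalled in Section 2.1. Section 5, which is not needed for Theorem \ref{main}, derives the more general existence theorems of \cite{BKN}.

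Several ingredients are borrowed. The ansatz and the ratio $y$ are those of \cite{BKN}, and (\ref{ode}) below is the separable equation which is integrated in \cite{BKN} and \cite{Bu}. Changes of the time variable are used in \cite{LW1,LW2}. That the volume-normalized flow of these metrics is one-dimensional is noted in \cite{DGZ}, and in \cite{Mu} for the octonionic fibration. The Hessian of a Riemannian submersion is classical \cite{Vi}. Property (\ref{J2}) is the $J^2$-condition of \cite{CDKR}, and formula (\ref{sec1}) appears in coordinates in \cite[Section 2]{VZ}. What we contribute is the route through the graph and the resulting short argument.

\section{Preliminaries}

\subsection{}
Let $\pi:(P^n,g)\to(M,\check g)$ be a Riemannian submersion of closed connected manifolds, with totally geodesic fibers of dimension $k$, $0<k<n$. We identify horizontal vectors with their projections and tensors on $M$ with their pull-backs. Thus $g=\hat g+\check g$, where $\hat g$ is the vertical part. Inner products and lengths of vectors refer to $g$. The letters $X,Y,Z$ denote horizontal vectors, $U,V,W$ vertical ones, and $E,F$ arbitrary ones.

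Let $R,\check R,\hat R$ be the curvature tensors of $P$, $M$ and the fibers, with the sign for which $R(E,F,E,F)\ge0$ on a round sphere. As the fibers are totally geodesic, $R$ restricts to $\hat R$ on them and $R(U,V,W,X)=0$. Write $A_XY$ for the vertical part of $\nabla_XY$ and $J_UX$ for the horizontal part of $\nabla_XU$. Both are tensors, and O'Neill's identities (\cite{ON}, \cite[Chapter 9]{Be}) read
\begin{gather}
A_XY=-A_YX,\qquad \langle J_UX,Y\rangle=-\langle U,A_XY\rangle,\label{on1}\\
R(X,U,X,U)=|J_UX|^2,\qquad \check R(X,Y,X,Y)=R(X,Y,X,Y)+3|A_XY|^2.\label{on2}
\end{gather}
In particular $J_U$ is skew-symmetric.

\subsection{}
For $0<y<1$ let $R_y$ be the curvature $4$-tensor of the metric
\[
g_y=y\,\hat g+\check g=y\,g+(1-y)\,\check g .
\]
By the second expression, $g_y$ is induced by the graph embedding $\iota(p)=(p,\pi(p))$ of $P$ in the product $(P,yg)\times(M,(1-y)\check g)$.

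\begin{proposition}\label{gauss}
Put $B(X+U,Y+V)=J_VX+J_UY$ and $B_{ij}=B(E_i,E_j)$. Evaluated on $(E_1,E_2,E_3,E_4)$,
\begin{equation}\label{key}
R_y=yR+(1-y)\check R+y(1-y)\big(\langle B_{13},B_{24}\rangle-\langle B_{14},B_{23}\rangle\big).
\end{equation}
\end{proposition}

\begin{proof}
The Hessian $\nabla\de\pi$, taken with respect to $g$, equals $-B$. Indeed, it is symmetric. It vanishes on horizontal pairs since horizontal geodesics project to geodesics, and on vertical pairs since the fibers are totally geodesic. On mixed pairs, $\nabla\de\pi(X,U)=-\de\pi(\nabla_XU)=-J_UX$.

Scaling the factors does not change the connection $\bar\nabla$ of the product, so
\[
\bar\nabla_E\,\de\iota(F)=\de\iota(\nabla_EF)-(0,B(E,F)).
\]
In the decomposition $(0,Z)=(1-y)(Z,Z)+(-(1-y)Z,\,yZ)$, the first summand is tangent to the graph. The second is normal to it and has squared length $y(1-y)|Z|^2$. Hence (\ref{key}) is the Gauss equation of $\iota$.
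\end{proof}

\begin{corollary}\label{ricci}
There is a constant $C$, independent of $y\in(0,1)$, such that
\begin{equation}\label{bound}
|\Rm(g_y)|_{g_y}\le C\big(1+y^{-1}\max|\hat R|\big).
\end{equation}
If $P$, $M$ and the fibers are Einstein with constants $\lambda$, $\check\lambda$ and $\hat\lambda$, then
\begin{equation}\label{ric}
\Ric(g_y)=v(y)\,\hat g+h(y)\,\check g,\qquad v=y^2\lambda+(1-y^2)\hat\lambda,\quad h=y\lambda+(1-y)\check\lambda .
\end{equation}
\end{corollary}

\begin{proof}
Take a $g$-orthonormal frame of horizontal vectors $e_i$ and vertical vectors $u_\alpha$. Then $\{e_i,\,y^{-1/2}u_\alpha\}$ is $g_y$-orthonormal. Consider a component of $R_y$ in this frame with $j$ vertical entries. In (\ref{key}), the term with $\check R$ vanishes unless $j=0$, and the term with $B$ vanishes unless $j=2$. So the component is bounded if $j\le2$, is zero if $j=3$, and is $y^{-1}$ times a component of $\hat R$ if $j=4$. This proves (\ref{bound}).

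By (\ref{on2}) and (\ref{key}), $R_y(X,U,X,U)=y^2R(X,U,X,U)$. Taking traces in the same frame,
\begin{align*}
\Ric(g_y)(X,X)&=\sum_i\big(yR+(1-y)\check R\big)(X,e_i,X,e_i)+y\sum_\alpha R(X,u_\alpha,X,u_\alpha)=h|X|^2,\\
\Ric(g_y)(U,U)&=y^2\sum_iR(U,e_i,U,e_i)+\sum_\alpha\hat R(U,u_\alpha,U,u_\alpha)=v|U|^2,\\
\Ric(g_y)(X,U)&=y\sum_iR(X,e_i,U,e_i)=y\Ric(g)(X,U)=0.\qedhere
\end{align*}
\end{proof}

\section{Ancient solutions via a scalar equation}

In this section $P$, $M$ and the fibers are Einstein, with $\lambda>0$ and $0\le2\hat\lambda<\check\lambda$. If $\hat\lambda=0$ we assume that the fibers are flat. Put $\Lambda=\hat\lambda/(\check\lambda-\hat\lambda)\in[0,1)$. On $[0,1]$ the function $h$ lies between the positive numbers $\lambda$ and $\check\lambda$, and (\ref{ric}) gives
\begin{equation}\label{f}
f(y):=\frac{v(y)}{h(y)}-y=\frac{(\check\lambda-\hat\lambda)(\Lambda-y)(1-y)}{h(y)} .
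\end{equation}
The metric $g_y$ is Einstein exactly when $f(y)=0$. So $g_\Lambda$ is Einstein if $\hat\lambda>0$, and no other $g_y$ with $0<y<1$ is.

\begin{theorem}\label{general}
Under these assumptions there are type-I ancient solutions $G(\tau)=b(\tau)\,g_{y(\tau)}$ on $P$ as follows.
\begin{enumerate}
\item[(i)] There is one with $\Lambda<y<1$, such that $y\to\Lambda$ as $\tau\to\infty$, and $y\to1$, $b\to0$ as $\tau\to0$.
\item[(ii)] If $\hat\lambda>0$, there is one with $0<y<\Lambda$, such that $y\to\Lambda$ as $\tau\to\infty$, and $y\to0$, $b\to1$ as $\tau\to0$.
\end{enumerate}
They are non-collapsed if $\hat\lambda>0$. If $\hat\lambda=0$, the solution in {\rm(i)} is collapsed.
\end{theorem}

Thus the rescaled metric $G/b$ converges smoothly to $g$ when $y\to1$, and to $g_\Lambda$ when $y\to\Lambda>0$. In (ii), $G=by\,\hat g+b\,\check g\to\check g$ as $\tau\to0$. So the fibers shrink to points and $(P,G)$ converges to $(M,\check g)$ in the Gromov--Hausdorff sense. In both cases the volume tends to zero, so $\tau=0$ is the singular time.

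\begin{proof}
{\it Existence.} Consider the equation
\begin{equation}\label{ode}
\frac{\de y}{\de s}=f(y).
\end{equation}
The function $f$ is negative on $(\Lambda,1)$ and vanishes at both ends. Hence a solution through a point of this interval exists for all $s\in\R$ and decreases from $1$ to $\Lambda$. For (i) take this solution and put $s_0=-\infty$. If $\Lambda>0$, then $f$ is positive on $[0,\Lambda)$. Hence the solution with $y(0)=0$ exists for all $s\ge0$ and increases to $\Lambda$. For (ii) take this solution and put $s_0=0$. In both cases define, for $s>s_0$,
\[
b=e^s,\qquad a=e^sy(s),\qquad \tau=\int_{s_0}^s\frac{e^\sigma\,\de\sigma}{2h(y(\sigma))}.
\]
Since $h$ lies between two positive constants, $s\mapsto\tau$ is an increasing diffeomorphism of $(s_0,\infty)$ onto $(0,\infty)$. This gives the stated limits. Moreover
\begin{equation}\label{ab}
\frac{\de b}{\de\tau}=2h,\qquad \frac{\de a}{\de\tau}=2h\cdot(y+f)=2v .
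\end{equation}
The Ricci tensor is scale invariant, so (\ref{ric}) and (\ref{ab}) say that $G=a\hat g+b\check g=b\,g_y$ solves (\ref{rf}).

{\it Type-I.} Since $a,b>0$, (\ref{ab}) gives $b\ge2\min(\lambda,\check\lambda)\,\tau$ and $a\ge2\min(\lambda,\hat\lambda)\,\tau$. Either $\hat\lambda>0$ or $\hat R=0$, so by (\ref{bound})
\[
|\Rm(G)|\le C\Big(\frac1b+\frac{\max|\hat R|}{a}\Big)\le\frac{C'}{\tau}.
\]

{\it Collapsing.} The condition is scale invariant, so we test it on $g_y$. If $\hat\lambda=0$, then (\ref{bound}) gives $|\Rm(g_y)|\le r^{-2}$ for one fixed $r>0$. But $\Vol(g_y)=y^{k/2}\Vol(g)\to0$ as $\tau\to\infty$, so the solution is collapsed.

If $\hat\lambda>0$, the scalar curvature of $g_y$ is at least $kv/y\ge k\min(\lambda,\hat\lambda)/y$. So if $|\Rm(g_y)|\le r^{-2}$ on the ball of radius $r$ about $p$, then $r\le C\sqrt y$. Lifting geodesics horizontally, we see that over each point within distance $r/2$ of $\pi(p)$ this ball contains a ball of the fiber of $\hat g$-radius $r/(2\sqrt y)$. Both radii are at most $C/2$. By compactness and Fubini's theorem, the $g_y$-volume of the ball is at least
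$\kappa\,r^{n-k}\cdot y^{k/2}(r/\sqrt y)^k=\kappa r^n$, with $\kappa>0$ independent of $p$, $r$ and $y$.
\end{proof}

\section{The Hopf fibrations and the five solutions on $\Sph^{15}$}

Now let $\pi$ be one of the Hopf fibrations
\[
\Sph^1\to\Sph^{2m+1}\to\CP^m,\qquad \Sph^3\to\Sph^{4m+3}\to\HP^m,\qquad \Sph^7\to\Sph^{15}\to\Sph^8,
\]
and let $g$ have constant curvature $1$. The fibers are great spheres, and the base carries its symmetric metric with maximal sectional curvature $4$ \cite[Chapter 9]{Be}.

\begin{proposition}\label{positive}
For $0<y<1$ the metric $g_y$ has positive sectional curvature. If $k=1$, it has positive curvature operator.
\end{proposition}

\begin{proof}
By (\ref{on2}), $|J_UX|=|U||X|$. Hence $J_U^2=-|U|^2$, and by polarization $J_UJ_V=-J_VJ_U$ for $U\perp V$. Given $X$ and $U\perp V$, there is a vertical vector $W$ with
\begin{equation}\label{J2}
J_UJ_VX=J_WX,\qquad |W|=|U||V| .
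\end{equation}
This is trivial if one of $X,U,V$ is zero, which covers $k=1$. For $k=3$, the vertical vectors at $p$ are the vectors $p\xi$ with $\xi$ an imaginary quaternion, and $J_{p\xi}X=X\xi$. If $U=p\xi$ and $V=p\eta$ are orthogonal, then $\eta\xi$ is imaginary and we take $W=p\eta\xi$. For $k=7$, the vectors $J_WX$ fill the $7$-dimensional space of horizontal vectors orthogonal to $X$. This space contains $J_UJ_VX$ because $J_UJ_V$ is skew, and comparing lengths gives $|W|=|U||V|$.

Every $2$-plane has a $g$-orthonormal basis $E=X+U$, $F=Y+V$ in which $\hat g$ is diagonal. Then $U\perp V$ and $X\perp Y$. By (\ref{on1}) and (\ref{J2}),
\begin{align*}
\langle B(E,E),B(F,F)\rangle-|B(E,F)|^2
&=4\langle J_UX,J_VY\rangle-|J_VX+J_UY|^2\\
&=6\langle J_UJ_VX,Y\rangle-|X|^2|V|^2-|Y|^2|U|^2\\
&=-6\langle W,A_XY\rangle-|X|^2|V|^2-|Y|^2|U|^2 .
\end{align*}
Insert this and $R(E,F,E,F)=(|X|^2+|U|^2)(|Y|^2+|V|^2)$ in (\ref{key}):
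\begin{equation}\label{sec1}
\begin{split}
R_y(E,F,E,F)={}&y|X|^2|Y|^2+y^2\big(|X|^2|V|^2+|Y|^2|U|^2\big)+y|U|^2|V|^2\\
&+(1-y)\check R(X,Y,X,Y)-6y(1-y)\langle W,A_XY\rangle .
\end{split}
\end{equation}
By (\ref{on2}), $\check R(X,Y,X,Y)=|X|^2|Y|^2+3|A_XY|^2$. Completing the square,
\begin{align*}
R_y(E,F,E,F)={}&|X|^2|Y|^2+y^2\big(|X|^2|V|^2+|Y|^2|U|^2\big)\\
&+y\big(1-3y(1-y)\big)|U|^2|V|^2+3(1-y)\,|A_XY-yW|^2 .
\end{align*}
Since $y(1-y)\le\frac14$, this is at least $\frac14y^2|E|^2|F|^2>0$.

If $k=1$, then $|W|=|U||V|=0$, and (\ref{sec1}) reads
\[
\big(R_y-(1-y)\check R\big)(E,F,E,F)=y\,g_y(E,E)\,g_y(F,F).
\]
The vectors $E,F$ are $g_y$-orthogonal, and an algebraic curvature tensor is determined by its sectional curvatures. So $R_y-(1-y)\check R$ is the tensor of constant curvature $y$ for $g_y$. As a symmetric space of compact type, $\CP^m$ has nonnegative curvature operator. Hence the curvature operator of $g_y$ is positive.
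\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
On $\Sph^{15}$ we have $\lambda=14$, and the other constants are these:
\[
\begin{array}{c|c|c|c|c}
\text{fiber}&\text{base}&\hat\lambda&\check\lambda&\Lambda\\ \hline
\Sph^1&\CP^7&0&16&0\\
\Sph^3&\HP^3&2&20&1/9\\
\Sph^7&\Sph^8&6&28&3/11
\end{array}
\]
The Einstein metrics $g_{1/9}$ and $g_{3/11}$ of the last two rows are those of Jensen and of Bourguignon and Karcher. Theorem \ref{general}(i), applied to the three rows, gives the first three solutions, and Proposition \ref{positive} gives their curvature properties. Theorem \ref{general}(ii), applied to the last two rows, gives the fourth and the fifth.

The vertical and the horizontal eigenvalue of $\Ric(g_y)$ differ by $v/y-h=hf/y$, which is negative in (i) and positive in (ii). So at all times the smallest Ricci eigenvalue of the five solutions has multiplicity $1$, $3$, $7$, $12$ and $8$ respectively. Hence none of them is Einstein, and no time slice of one is homothetic to a time slice of another.
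\end{proof}

\begin{remark}
The proof shows that the fourth and the fifth solution are non-collapsed too. Their blow-up $G/a=\hat g+y^{-1}\check g$ tends, as $\tau\to0$, to $\Sph^3\times\R^{12}$ and $\Sph^7\times\R^8$ respectively. To see this, trivialize the bundle over normal coordinates $x$ on $M$ and substitute $x=\sqrt y\,x'$. The coefficients of the connection acquire the factor $\sqrt y$, and the metric converges smoothly on compact sets to the product.
\end{remark}

\section{Other submersions and principal bundles}

We check that Theorem \ref{general} contains the existence theorems of Sections 5, 6 and 7 of \cite{BKN}. Both sides of (\ref{ric}) are rational in $y$, so that formula holds for all $y>0$.

\medskip
{\bf Example 1.} Let $P$, $M$ and the fibers be Einstein with $\hat\lambda>0$, and suppose that $\Lambda=\hat\lambda/(\check\lambda-\hat\lambda)$ is defined and different from $1$. This is the setting of \cite[Section 7]{BKN}. Taking traces in (\ref{on2}) gives $\check\lambda\ge\lambda\ge\hat\lambda$, so Theorem \ref{general} applies if $\Lambda<1$. For instance, it gives two solutions on $\CP^{2m+1}\to\HP^m$, where $\Lambda=1/(m+1)$.

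If $\Lambda>1$, start from the Einstein metric $g_\Lambda$ in place of $g$. Its fibers are totally geodesic with Einstein constant $\hat\lambda/\Lambda=\check\lambda-\hat\lambda$, so $\Lambda$ is replaced by $1/\Lambda$. As $t$ increases, the rescaled solution in (i) then runs from $g$ to $g_\Lambda$.

\medskip
{\bf Example 2.} Let $P$ be a principal bundle with group $\Sph^k$, $k=1$ or $3$, over a closed manifold $M^d$ with $\Ric(\check g)=p\,\check g$, $p>0$. For $k=1$, let $M$ be K\"ahler with $d=2m$ and K\"ahler form $\Phi=\omega_1$. For $k=3$, let $M$ be quaternion-K\"ahler with $d=4m$, local K\"ahler forms $\omega_\alpha$ and parallel form $\Phi=\sum\omega_\alpha\wedge\omega_\alpha$. As in \cite[Sections 5 and 6]{BKN}, assume that $P$ has a connection whose curvature $\Omega$ has components $q\omega_\alpha$, with $q\neq0$.

The form $*\Omega$ is a constant multiple of $\Omega\wedge\Phi^{m-1}$, so the connection is Yang--Mills by the Bianchi identity. Let $\hat g$ be the unit round metric on the fibers. The connection metrics have totally geodesic fibers and $A=-\frac12\Omega$, and O'Neill's formula for the Ricci tensor \cite[9.36, 9.70]{Be} gives
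\[
\Ric(z\hat g+\check g)=\Big(k-1+\frac d4\,q^2z^2\Big)\hat g+\Big(p-\frac k2\,q^2z\Big)\check g .
\]
Thus $z\hat g+\check g$ is Einstein exactly when $cz^2-pz+k-1=0$, where $c=(d+2k)q^2/4$. For $k=1$ this equation always has two roots $r_1>r_2=0$. For $k=3$ it has two roots $r_1>r_2>0$ under the hypothesis $p^2>4(2m+3)q^2$ of \cite{BKN}.

For $g=r_1\hat g+\check g$ we have $\lambda>0$, $\hat\lambda=(k-1)/r_1=cr_2$ and $\check\lambda=c(r_1+r_2)$. So Theorem \ref{general} applies with $\Lambda=r_2/r_1$. It gives the collapsed solution on the $\mathsf U(1)$-bundle and the two solutions on the $\mathsf{SU}(2)$-bundle.

Finally let $k=1$ and $M=\CP^m$, with a multiple of the Fubini--Study metric. Locally the connection form is $\de\theta+q\eta$ with $\de\eta=\omega_1$. Rescaling $\theta$ shows that, locally and up to scaling, the family of connection metrics is that of the Hopf fibration. Its Einstein member $g$ corresponds to the round metric. So the solution has positive curvature operator by Proposition \ref{positive}.

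\end{document}
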